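# Einstein submanifolds of projective space that are symmetric at one point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a compact Kähler–Einstein submanifold of $\mathbb{CP}^N$ that is symmetric at a single point is a Hermitian symmetric space. Dimension and codimension are arbitrary, and no continuous symmetry is assumed. This settles the Kähler duality conjecture of Loi, Mossa and Zuddas, and shows that local symmetry follows from their compactification hypothesis alone. It also proves the homogeneity conjecture for projectively induced Kähler–Einstein metrics on every compact manifold that has a holomorphic involution with an isolated fixed point.

## 1. Introduction

A Kähler metric is *projectively induced* if it is the pull-back of the Fubini–Study metric by a holomorphic immersion into $\mathbb{CP}^N$, $N<\infty$. A long-standing conjecture says that a compact projectively induced Kähler–Einstein manifold is homogeneous ([LZ, Conjecture 4.2], [LMZ, Conjecture B]). It is known in the following cases.

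- Codimension at most two: Smyth, Chern and Tsukada [Sm, Ch, Ts].
- Complete intersections: Hano [Ha].
- Surfaces: Caibăr and Loi [CL].
- Toric manifolds: a recent preprint of Huang [Hu], following partial results in [ALZ, MS, DS].

Hulin [H1, H2] proved that every Einstein germ in $\mathbb{CP}^N$ has a complete continuation, and that compact examples are embedded and have positive Einstein constant. Salis [Sa] proved positivity for germs with a nonzero holomorphic Killing field.

Call a Kähler manifold *symmetric at $o$* if some holomorphic isometry $\sigma$, defined near $o$, satisfies $\sigma(o)=o$ and $d\sigma_o=-\mathrm{id}$.

**Theorem 1.** *A compact connected projectively induced Kähler–Einstein manifold that is symmetric at one point is a Hermitian symmetric space of compact type.*

Loi, Mossa and Zuddas [LMZ] call two Kähler domains $(U,g)$ and $(U^*,g^*)$ in $\mathbb C^n$ *dual* if their diastasis functions at $0$ satisfy $D^*(z,\bar z)=-D(z,-\bar z)$. Here $U$ and $U^*$ are maximal domains for $D$ and $D^*$. Their Conjecture A predicts that a Kähler–Einstein $(U,g)$ with a dual is a bounded symmetric domain if, for some $\alpha>0$:

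- **(a)** $(U,\alpha g)$ is open and dense in a complete Kähler manifold with a full Kähler immersion into $\mathbb{CP}^\infty$;
- **(b)** $(U^*,\alpha g^*)$ is open and dense in a compact projectively induced manifold.

They verified this for the standard metrics on Cartan–Hartogs domains, and suspected that (a) is superfluous.

**Corollary 2.** *Let $(U,g)$ be Kähler–Einstein, with a dual satisfying* (b). *Then the compact manifold in* (b) *is Hermitian symmetric, and $g$ is locally holomorphically isometric to the dual bounded symmetric domain. If* (a) *also holds, the complete manifold in* (a) *is that domain.*

The global conclusion of Conjecture A has to be read as a statement about this completion. The domain $U$ itself can miss a divisor because of the choice of coordinates (see §7).

**Corollary 3.**

1. *Let $X$ be a compact connected complex manifold having a holomorphic involution with an isolated fixed point. Then every projectively induced Kähler–Einstein metric on $X$ is Hermitian symmetric.*
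2. *An Einstein germ in $\mathbb{CP}^N$ with positive Einstein constant that is symmetric at one point is an open part of a compact Hermitian symmetric space. In particular, this holds for every Einstein germ at $0\in\mathbb C^n$ that is projectively induced and invariant under $z\mapsto e^{i\theta}z$.*

Part 1 contains the toric case, using the element $-1$ of the torus. It also applies to manifolds with finite automorphism group. We do not prove the homogeneity conjecture in the absence of an involution.

**Method.** The involution turns the ambient Hermitian product into an indefinite form $Q$. This form defines a negative Kähler–Einstein metric on a domain $\Omega\subset X$, which is not known in advance to be complete. We degenerate $\Omega$ using the noncompact group $U(Q)$. A degeneration that loses no volume is controlled by automorphisms of $X$, by coercivity of the Ding functional (§3). A degeneration that loses volume can be strictly improved (§4). Semialgebraic geometry provides optimal degenerations, which therefore lose no volume (§5). This forces $X$ to be homogeneous (§6).

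The use of Bochner coordinates as volume coordinates comes from Hulin [H2]. The twist of a Monge–Ampère foliation, used in Lemma 4.1, comes from work of Bedford and Burns (see [Bu]).

**Conventions.** A point of a projective space and a vector representing it get the same letter. Asymptotics refer to $t\to0^+$, and $\asymp$ means equality up to bounded positive factors. We use standard semialgebraic geometry [BCR]: quantifier elimination, semialgebraic choice, Puiseux expansions, and the finiteness of the set of leading exponents in a semialgebraic family of functions of $t$.

## 2. The dual domain

Let $X$ be as in Theorem 1, of dimension $n\ge1$. By Hulin's theorems we may assume that $X\subset\mathbb P(V)$ is embedded and spans the Hermitian space $V$, and that
$$\omega=i\partial\bar\partial\log|x|^2,\qquad \operatorname{Ric}\omega=\lambda\omega,\qquad \lambda\in\mathbb Q_{>0}.$$
Thus $X$ is Fano and simply connected, so $\sigma$ extends to a global holomorphic isometric involution. By Calabi's rigidity theorem [Ca] it is induced by a unitary operator, again denoted $\sigma$. We normalize this operator to fix the vector $o$. Then $\sigma^2=1$.

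In local coordinates put $\Theta(x,y)=\det\big(\partial_{x_j}\partial_{\bar y_k}\log\langle x,y\rangle\big)$. The Einstein equation says that $\Theta(x,x)=|a(x)|^2|x|^{-2\lambda}$ locally, with $a$ holomorphic. Polarizing gives
$$\frac{|\Theta(x,y)|^2}{\Theta(x,x)\Theta(y,y)}=\left(\frac{|x|^2|y|^2}{|\langle x,y\rangle|^2}\right)^{\lambda}\tag{1}$$
near the diagonal. By analytic continuation, (1) holds on the complement of the divisor
$$\mathcal D=\{\langle x,y\rangle=0\}\subset X\times\bar X.$$
In particular, $1/\Theta$ is locally holomorphic on $X\times\bar X$ and vanishes exactly on $\mathcal D$.

Define
$$Q(x,y)=\langle x,\sigma y\rangle,\qquad Q(x)=Q(x,x),\qquad \mathbb D=\{Q(x)>0\}\subset\mathbb P(V).$$
The form $\eta=-i\partial\bar\partial\log Q(x)$ on $\mathbb D$ is invariant under the group $U(Q)$. From now on, the symbol $\perp$ and the words *skew* and *isotropic* refer to $Q$.

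Let $\Omega$ be the component of $X\cap\mathbb D$ containing $o$. We have $\eta|_X=\omega$ at $o$, and $\eta|_\Omega$ is nondegenerate by (1). Hence $\eta$ is a Kähler form on $\Omega$, and (1) gives
$$\eta^n=\big(|x|^2/Q(x)\big)^\lambda\omega^n,\qquad \operatorname{Ric}\eta=-\lambda\eta.\tag{2}$$
On a compact subset of $\mathbb D$, $\eta$ is bounded by a multiple of the Fubini–Study form. So the $\eta$-volume of the part of $h\Omega$ in that subset is bounded independently of $h\in U(Q)$.

Let $y\in h\Omega$, and let $y,v_1,\dots,v_n$ be a basis of the tangent space at $y$ to the cone over $hX$. The *Bochner coordinates* are $q_j=Q(\cdot,v_j)/Q(\cdot,y)$. By (1), $q=(q_1,\dots,q_n)$ is a local biholomorphism on $hX\setminus\{Q(\cdot,y)=0\}$. On the part of this set lying in $h\Omega$,
$$\eta^n=c\,\big(|Q(x,y)|^2/Q(x)\big)^\lambda\,|dq_1\wedge\dots\wedge dq_n|^2,\tag{3}$$
where $c>0$ does not depend on $x$.

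Let $G$ be the identity component of the stabilizer of $X$ in $SL(V)$, and let $K=G\cap SU(V)$. By the theorems of Matsushima [Ma] and Calabi, $G=K^{\mathbb C}$ is a finite cover of $\operatorname{Aut}^0(X)$. At this stage it could be trivial. Since $\sigma$ normalizes $G$ and $K$, the group $G_{\mathbb R}=(G\cap U(Q))^0$ is a real form of $G$. It preserves $(\Omega,\eta)$.

## 3. Degenerations

An *arc* is a semialgebraic map $t\mapsto h(t)\in U(Q)$, defined for small $t>0$. Given an arc, let $\nu_t$ be the measure $\eta^n|_{h(t)\Omega}$ on $\mathbb D$.

**Lemma 3.1.** *For each arc there are connected $n$-dimensional complex manifolds $E$, proper holomorphic maps $\pi:E\to\mathbb D$ with locally finite images, and numbers $\alpha_E\ge0$ with the following properties.*

1. *If $p$ lies in no $\pi(E)$, then some neighbourhood of $p$ misses $h(t)\Omega$ for small $t$. Otherwise every small neighbourhood $O$ of $p$ satisfies*
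$$\nu_t(O)=t^{\alpha(p)+o(1)},\qquad \alpha(p)=\min\{\alpha_E:p\in\pi(E)\}.$$
2. *Near a general point of $E$, with coordinates $z$, there is a holomorphic map $F(s,z)$ into $\mathbb D$ with $F(0,\cdot)=\pi$. For some integer $b\geq1$ and all small $s>0$, the map $F(s,\cdot)$ is an embedding into $h(t)\Omega$, where $t=s^b$, and $F(s,\cdot)^*\eta^n\asymp t^{\alpha_E}|dz|^2$.*

*Proof.* The entries of $h$ are meromorphic in $u=t^{1/e}$ for some $e$. Let $\Delta$ be a small disc. Take a smooth modification $\mathcal X\to X\times\Delta$, an isomorphism over $u\ne0$, on which $(x,u)\mapsto hx$ becomes a holomorphic map $\pi$ and $\{u=0\}$ has simple normal crossings.

Cover the central fibre of $\pi^{-1}(\mathbb D)$ by small polydiscs in which $u=z_1^{b_1}\cdots z_k^{b_k}$. In such a polydisc, each component of $\{u>0\}$ projects into $X\cap\mathbb D$, hence either into $\Omega$ or into its complement. The closure of each component contains the whole central fibre of the polydisc. So the limit set of $\Omega$ is open and closed in the central fibre of $\pi^{-1}(\mathbb D)$. Let the $E$ be its irreducible components.

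The Jacobian of the modification is a monomial in $z_1,\dots,z_k$ times a unit. So is the ratio of $hx$ to a nonvanishing local lift of $\pi$. By (2), $\eta^n$ is therefore comparable on each fibre to
$$\prod_{j\le k}|z_j|^{2a_j}\,\left|\frac{d\log z_1\wedge\dots\wedge d\log z_k\wedge dz_{k+1}\wedge\dots\wedge dz_{n+1}}{d\log u}\right|^2$$
for some real $a_j$. Its integral over a component of the fibre in the polydisc is $u^{\min_j 2a_j/b_j+o(1)}$. Put $\alpha_E=2a_j/(eb_j)$ for $E=\{z_j=0\}$. Properness of $\pi$ gives part 1, and the charts with $k=1$ give part 2. Finally $\alpha_E\ge0$, because $\nu_t$ is locally uniformly bounded. ∎

Put
$$Z_\alpha(h)=\bigcup_{\alpha_E\le\alpha}\pi(E).$$
This is a closed complex analytic subset of $\mathbb D$. A compact set of $\nu_t$-measure at least $t^{\alpha+o(1)}$ meets it.

For $M\in GL(V)$ let $\psi_M=\log(|Mx|^2/|x|^2)$ on $X$. Let $\mathcal E$ be the Monge–Ampère energy, normalized by $\mathcal E(c)=c$ for constants, and put
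$$\mathcal J(M)=\log\|M\|^2-\mathcal E(\psi_M).$$
Since $X$ spans $V$, this differs from Aubin's functional $J(\psi_M)$ by a bounded amount. As $\omega$ is Kähler–Einstein, the Ding functional is coercive modulo automorphisms, by Darvas and Rubinstein [DR, Theorem 2.4 and Remark 2.5]. Thus there are $\delta,C>0$ such that, for all $M$,
$$-\mathcal E(\psi_M)-\frac1\lambda\log\int_Xe^{-\lambda\psi_M}\omega^n\ \ge\ \delta\inf_{g\in G}\mathcal J(Mg)-C.\tag{4}$$

**Proposition 3.2.**

1. *If $Z_0(h)\ne\emptyset$, then $\inf_{g\in G}\mathcal J(h(t)g)$ is bounded above as $t\to0$.*
2. *For every $C$ there is $c>0$ such that $\mathcal J(M)\le C$ implies $|Mx|\ge c\|M\||x|$ for all $x\in X$.*

*Proof.* (1) Write $h^*h=e^{2S}$ with $S$ Hermitian. Since $h^*\sigma h=\sigma$, we have $\sigma S\sigma=-S$. The function $s\mapsto\mathcal E(\psi_{e^{sS}})$ is convex, because $\log|e^{sS}x|^2$ is plurisubharmonic in $(s,x)$ for complex $s$. It vanishes at $0$, and it is even because $\sigma$ is an isometry. Hence $\mathcal E(\psi_h)\ge0$.

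By Lemma 3.1(2), some subset of $\Omega$ of volume at least $c$ satisfies $Q(x)=Q(hx)\ge c|hx|^2$, with $c>0$ independent of $t$. On this subset (2) gives $\eta^n\le Ce^{-\lambda\psi_h}\omega^n$. So the left side of (4) is bounded above for $M=h(t)$.

(2) Otherwise there are $M_i\to M$ of norm one, with $\mathcal E(\psi_{M_i})\ge-C$ and $Mx_0=0$ for some $x_0\in X$. Then $\psi_{M_i}\to\psi_M$ in $L^1$, so $\psi_M$ has finite energy by upper semicontinuity of $\mathcal E$. But $\psi_M$ has a positive Lelong number at $x_0$, and finite energy potentials have none [GZ]. ∎

## 4. Improving a degeneration

**Lemma 4.1.** *Let $Z\subset\mathbb D$ be a connected, locally closed complex submanifold with $\eta|_Z\ge0$. Let $W\subset V$ be its span and $R=W\cap W^\perp$. At every point where $\eta|_Z$ has maximal rank, its kernel equals the kernel of the differential of the projection $Z\to\mathbb P(W/R)$.*

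*Proof.* The form $\eta|_Z$ is pulled back by this projection, which gives one inclusion. Near a point of maximal rank, $\ker\eta|_Z$ defines a smooth foliation with complex leaves, and $\eta|_Z$ is pulled back from the leaf space. We first show that this foliation is holomorphic.

Choose holomorphic coordinates $(z,\zeta)$ in which a given leaf is $\{z=0\}$. Nearby leaves are graphs $z=a(\zeta,w)$, holomorphic in $\zeta$, with $a(0,w)=w$. Along the given leaf,
$$dz=A(\zeta)\,dw+B(\zeta)\,d\bar w,$$
where $A,B$ are holomorphic, $A(0)=I$ and $B(0)=0$. After a linear change of $z$ we have, along this leaf,
$$\eta=i\sum g_{j\bar k}\,dz_j\wedge d\bar z_k=i\sum dw_j\wedge d\bar w_j.$$
The inverse of this transverse form pairs $dz_j$ with $dz_k$ to zero. Hence $AB^T=BA^T$, that is, $\tau=A^{-1}B$ is symmetric. Comparing top exterior powers gives, for small $\zeta$,
$$|\det A|^2\det(g_{j\bar k})=\det(I-\tau\tau^*)^{-1}=\sum_{m\ge0}\|\operatorname{Sym}^m\tau\|_{\rm HS}^2.\tag{5}$$

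Since $\log Q$ is pluriharmonic on the leaf, there is a holomorphic lift $x(z,\zeta)$ of $Z$ with $Q(x)=1$ on the leaf. There
$$g_{j\bar k}=Q(\partial_jx,x)Q(x,\partial_kx)-Q(\partial_jx,\partial_kx).$$
So the left side of (5) is a finite sum of products of holomorphic and antiholomorphic functions. By polarization, the entries of all the $\operatorname{Sym}^m\tau$ span a finite-dimensional space. These entries include all powers of each $\tau_{jk}$. Therefore $\tau$ is constant, and so $\tau=0$.

Thus the holonomy is complex linear along every leaf, and the foliation is holomorphic. In holomorphic foliated coordinates $(w,\zeta)$, the form $\eta$ depends only on $w$. We can therefore rescale the lift so that $Q(x(w,\zeta))$ is independent of $\zeta$. Polarizing gives $Q(\partial_\zeta x(w,\zeta),x(w',\zeta'))=0$ identically. Hence $\partial_\zeta x\in R$. ∎

**Lemma 4.2.** *Let $\Gamma$ be a smooth closed complex curve in a Euclidean ball $B_{r_0}$, contained in an algebraic curve of degree at most $d$. For a holomorphic function $q$ on $\Gamma$, let $a(r)$ be the area of $q(\Gamma\cap B_r)$, counted with multiplicity. Then $a(2r)\ge(1+1/d)\,a(r)$ whenever $2r<r_0$.*

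*Proof.* Let $\ell(s)$ be the length of $q(\Gamma\cap\partial B_s)$. Stokes' theorem and the isoperimetric inequality give $4\pi a(s)\le\ell(s)^2$ for almost all $s$. The area of $\Gamma\cap B_{2r}$ is at most $4\pi dr^2$. By the coarea formula and Cauchy–Schwarz,
$$4\pi r^2a(r)\le\Big(\int_r^{2r}\ell(s)\,ds\Big)^2\le4\pi dr^2\big(a(2r)-a(r)\big).\qquad∎$$

Let $R\subset V$ be isotropic, and let $R'$ be an isotropic complement to $R^\perp$. Then
$$V=R\oplus V^0\oplus R',\qquad V^0=(R\oplus R')^\perp\cong R^\perp/R.$$
Let $\Lambda$ be the skew operator equal to $1,0,-1$ on these three summands.

**Proposition 4.3.** *Let $p\in Z_\alpha(h)$ with $\alpha>0$. Let $\mathfrak a$ be a set of skew operators whose real one-parameter groups preserve $Z_\alpha(h)$. Then there are a point $p'$ arbitrarily close to $p$, and an $\mathfrak a$-invariant isotropic subspace $R\perp p'$, with the following property. For every choice of $R'$ and every small rational $\varepsilon>0$, the $V^0$-component $y$ of $p'$ satisfies*
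$$y\in Z_{\alpha'}(t^{\varepsilon\Lambda}h)\quad\text{for some }\alpha'<\alpha.$$

*Proof.* Let $Z$ be a small connected open piece of the smooth locus of $Z_\alpha(h)$ near $p$. By Lemma 3.1 there are $E$ with $\alpha_E\le\alpha$ and a map $F(s,z)$ such that $F(0,\cdot)$ is a submersion onto an open subset of $Z$. Shrink $Z$ to that subset. Since $F(s,\cdot)^*\eta>0$ for $s>0$, we have $\eta|_Z\ge0$. We may assume that $\eta|_Z$ has constant rank $k$. Put $p'=F(0,0)$.

If $k=n$, then $\alpha_E=0$, and we take $R=0$.

Suppose $k<n$, and take $W,R$ as in Lemma 4.1. The operators in $\mathfrak a$ are tangent to $Z$, so they preserve $W$. Being skew, they also preserve $R$. By Lemma 4.1, the projection of $Z$ to $\mathbb P(V^0)$ is, near $y$, a $k$-dimensional manifold $Z'$ on which $\eta>0$.

Lift $F$ to $V$, and put $h'=t^{\varepsilon\Lambda}h$ and $F'=t^{\varepsilon\Lambda}F$. The $R'$-component of $F$ is $O(s)$, since $W\subset R^\perp$. So for $\varepsilon<1/b$ there is $\kappa>0$ with
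$$F'(s,z)=\operatorname{pr}_{V^0}F(0,z)+O(t^\kappa).$$
Let $\mathcal P_t\subset h'(t)\Omega$ be the image under $F'(s,\cdot)$ of a small ball about $z=0$. It has volume $\asymp t^{\alpha_E}$ and lies within $O(t^\kappa)$ of $Z'$.

Number the coordinates so that $z_1,\dots,z_k$ parametrize $Z'$. Form the Bochner coordinates $q$ on $h'X$ at the point $F'(s,0)$, using $v_j=\partial_{z_j}F'(s,0)$. As $t\to0$, the functions $q_1,\dots,q_k$ converge near $y$. Their limits restrict to local coordinates on $Z'$, because $\eta|_{Z'}$ is nondegenerate. Hence any two points of $\mathcal P_t$ with the same values of $q_1,\dots,q_k$ are $O(t^\kappa)$ apart.

Fix an arbitrarily small ball $B(y,2r_0)$ in an affine chart, and shrink the $z$-ball so that $\mathcal P_t\subset B(y,r_0)$. For $c\in\mathbb C^{n-1}$ put
$$\Gamma_c=h'(t)\Omega\cap B(y,2r_0)\cap\{(q_1,\dots,q_{n-1})=c\}.$$
This is a smooth closed curve in the ball. It lies in a linear section of $h'X$, hence in an algebraic curve of degree at most $\deg X$. Since $k\le n-1$, the set $\Gamma_c\cap\mathcal P_t$ has diameter $O(t^\kappa)$. If it is nonempty, apply Lemma 4.2 repeatedly around one of its points, from radius $Ct^\kappa$ up to $r_0$. This gives, uniformly in $c$,
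$$\int_{\Gamma_c\cap\mathcal P_t}|dq_n|^2\le C\,t^{\kappa\theta}\int_{\Gamma_c}|dq_n|^2,\qquad\theta=\log_2(1+1/\deg X).$$

Integrate over $c$ and use (3). The constant in (3) cancels, and the other factor is $\asymp1$ on the ball. We find that $h'(t)\Omega\cap B(y,2r_0)$ has volume at least a constant times $t^{\alpha_E-\kappa\theta}$. Since $r_0$ was arbitrary, $y\in Z_{\alpha_E-\kappa\theta}(h')$. ∎

To minimize the exponent $\alpha$, we need a semialgebraic substitute for volume.

**Lemma 4.4.** *Let $S_\beta$ be a semialgebraic family of relatively compact subsets of $\Omega$. There is a semialgebraic function $v$ with $0\le v(\beta)\le\operatorname{vol}_\eta S_\beta$ that is positive whenever the volume is positive. Moreover,*
$$\operatorname{vol}_\eta S_{\beta(t)}=v(\beta(t))\,t^{o(1)}$$
*along every semialgebraic path $\beta(t)$ for which $|x|^2/Q(x)$ is bounded on $S_{\beta(t)}$ by a power of $1/t$.*

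*Proof.* Up to a null set, $X$ is a finite union of semialgebraic graphs of bounded slope. By (2) and the rationality of $\lambda$, it suffices to treat integrals over $[0,1]^m$ of a semialgebraic family of functions with $0\le\varphi\le M(\beta)$. Put
$$\varphi_1(u_1,\dots,u_{m-1})=\sup_{r>0}\ r\cdot\operatorname{length}\{u_m:\varphi>r\}.$$
This is semialgebraic in all variables, including $\beta$. If $\delta>0$ and $L=\log(M/\delta)\ge1$, the layer-cake formula gives $\varphi_1\le\int\varphi\,du_m\le\delta+L\varphi_1$. After $m$ steps we obtain a semialgebraic $v$ with
$$v\le\int\varphi\le L^m(v+m\delta).$$
For positivity, let $\delta\to0$. For the last assertion, take $\delta$ to be a high power of $t$. ∎

## 5. Two applications

### 5.1. Bounded matrix coefficients

Fix a basis $\xi_a$ of $\mathfrak g_{\mathbb R}$. Choose $d\ge1$ so that words of length at most $d$ span the operator algebra generated by $\mathfrak g$. For $x\in\Omega$, define $f_x=(f_x^1,\dots,f_x^{2d})\in\bigoplus_j(\mathfrak g^*)^{\otimes j}$ by
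$$f_x^j(\xi_{a_1},\dots,\xi_{a_j})=Q(\xi_{a_1}\cdots\xi_{a_j}x,x)/Q(x).$$
Then $f_{gx}=g\cdot f_x$ for $g\in G_{\mathbb R}$.

**Proposition 5.1.** *There is $C$ such that every $G_{\mathbb R}$-orbit in $\Omega$ contains a point $x$ with $|f_x|\le C$.*

*Proof.* Suppose not.

*Step 1: an invariant.* Put $\rho(f)=\sum_j|f^j|^{1/j}$ and $\delta_tf=(t^jf^j)_j$. Choose $x_i\in\Omega$ with $t_i=1/\rho(f_{x_i})\to0$, such that $\rho(f_{x_i})$ is at most twice its infimum over the orbit. After passing to a subsequence, $\delta_{t_i}f_{x_i}\to f$, where $\rho(gf)\ge1/2$ for all $g\in G_{\mathbb R}$.

The vectors $f_x$, and hence $f$, are real for a $G_{\mathbb R}$-invariant real structure: conjugate the values on $\mathfrak g_{\mathbb R}$, reverse the arguments, and multiply by $(-1)^j$. For a real representation of a reductive group, a real vector in the complex null cone has $0$ in the closure of its real orbit [Bi]. Therefore $I(f)\ne0$ for some $G$-invariant polynomial $I$ that is homogeneous of positive degree under $\delta_t$.

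For $h\in U(Q)$ and $t,C>0$ put
$$S(h,t,C)=\{x\in\Omega:\ |hx|^2<CQ(x),\ \ |I(\delta_tf_x)|>1/C\}.$$
Take $v$ from Lemma 4.4 and define
$$\Phi(t,C)=\sup\{v(h,t,C):\ \|t\,h\xi_ah^{-1}\|\le C\text{ for all }a\},$$
with $\sup\emptyset=0$. This function is finite and semialgebraic.

*Step 2: for some $C$, $\Phi(t,C)>0$ for all small $t$.* By semialgebraicity it suffices to treat $t=t_i$. Let $x=x_i$, normalized by $Q(x)=1$. Let $\mathcal B$ be the balanced convex hull of a very small Euclidean ball and the vectors $t^j\xi_{a_1}\cdots\xi_{a_j}x$, $0\le j\le d$. With constants independent of $i$, we have $t\xi_a\mathcal B\subset C\mathcal B$, and $|Q|\le C$ on $\mathcal B\times\mathcal B$.

By John's theorem, $\mathcal B$ is uniformly equivalent to the unit ball of a Hermitian norm $H$. In suitable coordinates $H^2=\sum|u_j|^2$ and $Q=\sum\kappa_j|u_j|^2$, with $0<|\kappa_j|\le C$. The operators $t\xi_a$ are uniformly bounded for $H$. Being skew, they are uniformly bounded for the $Q$-dual norm, whose square is $\sum\kappa_j^2|u_j|^2$. By interpolation they are uniformly bounded for the norm with square $\sum|\kappa_j||u_j|^2$.

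This last norm is $u\mapsto|hu|$ for some $h\in U(Q)$, and $|hx|\le C$. So, for large $C$, this $h$ competes in the definition of $\Phi$, and the open set $S(h,t,C)$ contains $x$.

*Step 3: an optimal arc.* Call $(h,p,\alpha)$ *admissible* if:

- $h$ is an arc and $p\in Z_\alpha(h)$;
- the limits $\bar\xi_a=\lim t\,h\xi_ah^{-1}$ exist;
- $I(\bar f_p)\ne0$, where $\bar f_p$ is defined like $f_x$ using the $\bar\xi_a$.

Note that $h(t)x(t)\to p$ implies $\delta_tf_{x(t)}\to\bar f_p$.

For large $C$ we have $\Phi(t,C)\asymp t^{\alpha_C}$, and $\alpha_C$ takes finitely many values. Let $\alpha_0=\alpha_{C_0}$ be the least. By Lemma 4.4, every admissible triple has $\alpha\ge\alpha_0$. Conversely, semialgebraic choice gives an arc attaining at least half the supremum $\Phi(t,C_0)$. For this arc the limits $\bar\xi_a$ exist, and the compact set
$$\{p:\ |p|^2\le C_0Q(p),\ \ |I(\bar f_p)|\ge1/(2C_0)\}$$
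has $\nu_t$-measure at least $ct^{\alpha_0}$. So there is an admissible triple $(h,p,\alpha_0)$.

*Step 4: $\alpha_0=0$.* For real $\theta$, the measure $\nu_t$ is invariant under $he^{t\theta\xi_a}h^{-1}$, which tends to $e^{\theta\bar\xi_a}$. Hence $Z_{\alpha_0}(h)$ is invariant under $e^{\theta\bar\xi_a}$. If $\alpha_0>0$, apply Proposition 4.3 with $\mathfrak a=\{\bar\xi_a\}$, and put $h'=t^{\varepsilon\Lambda}h$.

Each $\bar\xi_a$ preserves the flag $R\subset R^\perp$, and $t\,h\xi_ah^{-1}-\bar\xi_a$ decays like a positive power of $t$. So for small $\varepsilon$, the operator $t\,h'\xi_ah'^{-1}$ converges to the block diagonal part of $\bar\xi_a$. Since $p'\in R^\perp$, the tuple $\bar f_{p'}$ can be computed in $R^\perp/R\cong V^0$. It therefore equals the tuple attached to $(h',y)$. For $p'$ close to $p$, the triple $(h',y,\alpha')$ is thus admissible, contradicting minimality.

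*Step 5: contradiction.* By Proposition 3.2 there are $g=g(t)\in G$ such that $M=hg$ satisfies $|Mx'|\ge c\|M\||x'|$ for all $x'\in X$. Choose $x=x(t)\in\Omega$ with $hx\to p$, and put $x'=g^{-1}x$. The components of $g^{-1}\cdot f_x$ are
$$Q(M\xi_{a_1}\cdots\xi_{a_j}x',Mx')/Q(Mx').$$
They are bounded, because $Q(Mx')\asymp|Mx'|^2\asymp\|M\|^2|x'|^2$. Hence $I(f_x)$ is bounded, and $I(\bar f_p)=\lim I(\delta_tf_x)=0$. This contradicts admissibility. ∎

**Corollary 5.2.** *$G$ is semisimple or trivial.*

*Proof.* Decompose the centre of $\mathfrak k$ under conjugation by $\sigma$. This shows that the centre of $\mathfrak g$ is spanned by diagonalizable elements $\xi\in\mathfrak g_{\mathbb R}$ whose eigenvalues are all real or all imaginary. Suppose such a $\xi$ is nonzero. Choose $x\in\Omega$ where its vector field does not vanish, and put $\varphi(\theta)=Q(e^{i\theta\xi}x)$.

The function $x\mapsto f_x^1(\xi)$ is $G_{\mathbb R}$-invariant, so it is bounded on $\Omega$ by Proposition 5.1. Thus $\varphi'/\varphi$ is bounded as long as the orbit stays in $\Omega$, and so the orbit never leaves $\Omega$. Since $\eta>0$, the function $\log\varphi$ is strictly concave on $\mathbb R$.

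Now $\varphi=\sum c_je^{a_j\theta}$ with $c_j\neq0$ and distinct $a_j$, either all real or all imaginary. In the first case, the slope of $\log\varphi$ tends to $\min a_j$ at $-\infty$ and to $\max a_j$ at $+\infty$. In the second case, $\varphi$ is almost periodic. Both contradict strict concavity. ∎

### 5.2. No invariant boundary component

Call an irreducible component $\mathcal D_1$ of $\mathcal D$ *visible* if
$$\{x\in\partial\Omega:(x,\sigma x)\in\mathcal D_1\}$$
has real dimension $2n-1$. The corresponding pairs $(x,\sigma x)$ then contain a totally real submanifold of maximal dimension in $\mathcal D_1$, so they are Zariski dense in $\mathcal D_1$.

**Proposition 5.3.** *No visible component is invariant under $G\times\{1\}$.*

*Proof.* Call $(A,p,\alpha)$ *graded* if:

- $A$ is a skew operator that commutes with $G$ and is diagonalizable with rational eigenvalues;
- $p\in Z_\alpha(t^A)$;
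- $Q(p_{(1)},p_{(-1)})\ne0$, where $p_{(c)}$ is the component of $p$ with eigenvalue $c$.

We show that an invariant visible component yields a graded triple, and then that no graded triple exists.

*Step 1: construction.* Let $\mathcal D_1$ be visible and invariant, of multiplicity $m$ in $\mathcal D$. Take a general point $x_0$ of the corresponding real hypersurface in $\partial\Omega$. Near $(x_0,x_0)$ the set $\{Q(x,y)=0\}$ is smooth and symmetric, so it has a Hermitian defining function. Hence there is a transverse holomorphic disc, with lift $x(z)=\sum x_jz^j$, such that $x(t)\in\Omega$ for small $t>0$ and
$$Q(x(z),x(w))=(z+\bar w)^m+\text{higher order terms}.$$

By invariance, $Q(gx(z),x(w))$ vanishes to order at least $m$ at the origin for every $g\in G$. So the $G$-modules $W_j$ generated by $x_0,\dots,x_j$ satisfy $W_j\perp W_k$ whenever $j+k<m$.

By complete reducibility, we can split the isotropic flag $(W_j)_{j<m/2}$ into $G$-modules as $W_j=\bigoplus_{i\le j}N_i$. Choose a $G$-invariant isotropic subspace $\bigoplus N_i'$ dual to $\bigoplus N_i$, with the dual decomposition. Let $A$ equal $m/2-i$ on $N_i$, $i-m/2$ on $N_i'$, and zero on the orthogonal complement of these spaces.

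For $j<m/2$, the vector $x_j$ lies in $W_j$. For $j\ge m/2$, it has no component in $N_i'$ with $i<m-j$. It follows that $t^{A-m/2}x(t)$ converges to a vector $p$. For $z,w>0$,
$$\sum_cz^{m/2-c}w^{m/2+c}\,Q(p_{(c)},p_{(-c)})=\lim t^{-m}Q(x(tz),x(tw))=(z+w)^m.$$
Thus $p\in\mathbb D$ and $Q(p_{(m/2)},p_{(-m/2)})\ne0$. By Lemma 3.1, $(2A/m,p,\alpha)$ is graded for some $\alpha$.

*Step 2: if graded triples exist, the least $\alpha$ is attained.* Let $N=\dim V$. Let $\beta$ range over the semialgebraic family of decompositions $V=\bigoplus_{|j|\le N}V_j$ into possibly zero $G$-modules, with $V_j\perp V_k$ unless $j+k=0$. For $\tau\in\mathbb R_{>0}^N$, let $h_{\beta,\tau}$ act by $\tau_j^{\pm1}$ on $V_{\pm j}$ and trivially on $V_0$. Writing $x^j$ for the component of $x$ in $V_j$, put
$$T_\beta(x)=\prod_{J\ni1}\ \sum_{j\in J}\frac{Q(x^j,x^{-j})}{Q(x)},$$
where $J$ runs over the subsets of $\{-N,\dots,N\}$ containing $1$. This function is invariant under $h_{\beta,\tau}$. Apply Lemma 4.4 to the sets
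$$\{x\in\Omega:\ |h_{\beta,\tau}x|^2<CQ(x),\ \ |T_\beta(x)|>1/C\}.$$
Call $u=(w,a)\in\mathbb Q^N\times\mathbb Q$ *feasible* if, for some $\beta,C$ and constants $c_j>0$, the inequality $v(\beta,\tau,C)\ge r$ holds at $(\tau,r)=(c_jt^{u_j})_j$ for all small $t$.

A feasible $(w,a)$ with $w_1=1$ gives a graded triple with $\alpha=a$. Indeed, let $A=\pm w_j$ on $V_{\pm j}$ and $A=0$ on $V_0$. By compactness, $Z_a(t^A)$ contains a point $p$ with $T_\beta(p)\ne0$. One of the factors of $T_\beta(p)$ is $Q(p_{(1)},p_{(-1)})/Q(p)$.

Conversely, let $(A,p,\alpha)$ be graded, and let $\beta$ be the eigenspace decomposition of $A$, with $V_1$ of eigenvalue $1$. Rescaling $t$ shows that $Z_\alpha(t^A)$ is invariant under $e^{\theta A}$ for real $\theta$. Being complex analytic, it contains $e^{i\theta A}p$ for small $\theta$. This rotation multiplies $Q(p_{(c)},p_{(-c)})$ by $e^{2ic\theta}$, so $T_\beta(e^{i\theta A}p)\ne0$ for general small $\theta$. Lemma 4.4 now gives a feasible $(w,a)$ with $w_1=1$ and $a\le\alpha$.

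The inequality $v\ge r$ is determined by the signs of finitely many polynomials in $(\tau,r)$, with coefficients depending on $(\beta,C)$. Consider the rational hyperplanes in $u$-space on which two of the monomials involved have equal weight. For fixed $\beta,C,c_j$, the eventual signs depend only on the relatively open face of this arrangement that contains $u$.

Suppose $u$ lies in the closure of the face of a feasible $u'$. Replace $c_j$ by $c_js^{u_j'}$, with $s>0$ small and fixed. Along the resulting path with exponents $u$, monomials are compared first by $u$-weight and then by $u'$-weight. This is the same order as that given by $u'$, so the eventual signs are the same, and $u$ is feasible.

The feasible vectors are therefore the rational points of a finite union of closed rational polyhedral cones. They all have $a\ge0$, since the volumes are bounded. So the minimum of $a$ subject to $w_1=1$ is attained.

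*Step 3: the minimum is zero.* Let $(A,p,\alpha)$ be minimal, and suppose $\alpha>0$. Apply Proposition 4.3 with $\mathfrak a=\mathfrak g_{\mathbb R}\cup\{A\}$. By complete reducibility we may choose $R'$ invariant under $G$ and $A$. Then $\Lambda$ commutes with both, and $A+\varepsilon\Lambda=A$ on $V^0$. Also
$$Q(y_{(1)},y_{(-1)})=Q(p'_{(1)},p'_{(-1)})\ne0.$$
So $(A+\varepsilon\Lambda,y,\alpha')$ is graded with $\alpha'<\alpha$, a contradiction.

*Step 4: contradiction.* Let $(A,p,0)$ be graded and put $h=t^A$. The cocycle property of $\mathcal E$ gives $\mathcal E(\psi_{hg})=\mathcal E(\psi_h)+\mathcal E(\psi_g)$ for $g\in G$. In particular $g\mapsto\mathcal E(\psi_g)$ is a homomorphism, so it vanishes by Corollary 5.2. By the same corollary, $g$ has determinant one on each eigenspace of $A$, so $\|hg\|\ge c\|h\|$. Hence
$$\mathcal J(h)\le\inf_{g\in G}\mathcal J(hg)+C.$$
Proposition 3.2 now gives $|hx|\ge c\|h\||x|$ on $X$. For $x=x(t)\in\Omega$ with $hx\to p$, we have $|hx|^2\asymp Q(x)\le|x|^2$. So $\|t^A\|$ is bounded. This is impossible, because $-1$ is an eigenvalue of $A$. ∎

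## 6. Proof of Theorem 1

Let $\mathcal D'$ be the union of the visible components, possibly empty. It misses the diagonal. It is invariant under the diagonal action of the connected group $K$. Since $\sigma\Omega=\Omega$, it is also invariant under $\sigma\times\sigma$ and under $(x,y)\mapsto(y,x)$.

As $X$ is Fano, this last symmetry gives $\mathcal O(\mathcal D')=L'\boxtimes\bar L'$ for a line bundle $L'$ on $X$. The defining section $P'(x,y)$ can be chosen Hermitian and positive on the diagonal. Replace the semisimple group $G$ by a finite cover that acts on $L'$. Then $P'$ is $K$-invariant.

The sections $P'(\cdot,y)$ span a base-point-free $G$-invariant linear system. It defines an equivariant surjection
$$\phi:X\to Y\subset\mathbb P(V'),$$
where $Y$ spans $V'$. The section $P'$ is induced by a $K$-invariant Hermitian form on $V'$, possibly indefinite, which we also call $P'$. If $\mathcal D'$ is empty, $Y$ is a point.

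**Step 1: $G$ is transitive on $Y$.** Define a $\mathfrak g^*$-valued rational function on $X\times\bar X$ by
$$\mu(x,y)(\xi)=P'(\xi\phi(x),\phi(y))/P'(\phi(x),\phi(y)).$$

Suppose $x\in\Omega$ and $|f_x|\le C$. Since $e^\xi$ lies in the span of the words of length at most $d$, the function $\xi\mapsto Q(e^\xi x,x)$ has no zeros on a ball about $0\in\mathfrak g$ that is independent of $x$. The same is then true of
$$\xi\mapsto P'(e^\xi x,\sigma x)/P'(x,\sigma x).$$
These functions equal $1$ at $0$ and lie in a fixed finite-dimensional space. They are therefore bounded in that space: otherwise a normalized limit would be nonzero and vanish at $0$, contradicting Hurwitz's theorem. So $\mu(x,\sigma x)$ is bounded at such points.

The map $x\mapsto\mu(x,\sigma x)$ is $G_{\mathbb R}$-equivariant. By Proposition 5.1, $I(\mu(x,\sigma x))$ is therefore bounded on $\Omega$ for every invariant polynomial $I$ on $\mathfrak g^*$. The rational function $I\circ\mu$ can have poles only along visible components, and such a pole would make it unbounded near a general point of the corresponding hypersurface in $\partial\Omega$. So $I\circ\mu$ is constant.

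On the diagonal, $\mu$ is, up to a constant factor, the $K$-moment map of the form $\omega'=i\partial\bar\partial\log P'(x,x)$ on $Y$. Invariant polynomials separate coadjoint $K$-orbits, so $\mu(Y)$ is a single orbit. The form $\omega'$ is real analytic and represents an ample class. It is therefore nondegenerate on a dense open subset $Y^\circ$ of the smooth locus of $Y$.

Let $x\in Y^\circ$ and $\chi=\mu(x)$. By nondegeneracy, the image of $d\mu_x$ is the annihilator of $\mathfrak k_x$. It is also the tangent space to the coadjoint orbit, which is the annihilator of $\mathfrak k_\chi$. Since $K_\chi$ is connected, $K_x=K_\chi$. Thus $K_\chi$ fixes $\mu^{-1}(\chi)\cap Y^\circ$ pointwise, and
$$T_xY=T_x(Kx)\oplus\ker d\mu_x.$$
The group $K_\chi$ acts trivially on the second summand. It has no nonzero fixed vector in the first, because it contains a maximal torus. So both summands are complex subspaces. Hence $Gx=Kx$ is a closed orbit.

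The union of the closed orbits in $Y$ is $G\cdot Y^B$, where $B$ is a Borel subgroup. This set is closed, and we have just shown that it is dense. So $Y=G\cdot Z$ for an irreducible projective variety $Z$ of highest weight lines, all of the same weight. Consequently $V'=V_1'\otimes V_2'$, with $V_1'$ irreducible and $G$ acting trivially on $V_2'$. Moreover $Y$ is the Segre product of the highest weight orbit in $\mathbb P(V_1')$ with $Z\subset\mathbb P(V_2')$.

By Schur's lemma, $P'$ is a tensor product of forms on $V_1'$ and $V_2'$. If $\dim Z>0$, the second form vanishes on a nonempty divisor in $Z\times\bar Z$. Its pull-back gives a $G\times\{1\}$-invariant component of $\mathcal D'$, contrary to Proposition 5.3. So $Z$ is a point, and $Y$ is homogeneous.

**Step 2: $\Omega$ is a component of $\{x:P'(x,\sigma x)\ne0\}$.** Let $X^\circ$ be the component containing $\Omega$. By the definition of visibility, the semialgebraic set $\Sigma=X^\circ\cap\partial\Omega$ has real codimension at least two. It does not disconnect $X^\circ$, so $\Omega=X^\circ\setminus\Sigma$.

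Suppose $\Sigma\ne\emptyset$, and work near a point where it is a manifold. Its complement is locally pseudoconvex, because $-\log Q$ is plurisubharmonic there and tends to $+\infty$ along $\Sigma$. By Hartogs' theorem, a real submanifold of codimension at least two with pseudoconvex complement is a complex hypersurface. So locally $\Sigma=\{z_1=0\}$.

Write $\eta^n=|dz|^2/\varrho$. Since $1/\Theta$ is holomorphic and vanishes on $\mathcal D$, the positive function $\varrho$ extends real analytically across $\Sigma$ and vanishes there. Being nonnegative, it satisfies $\varrho\le C|z_1|^2$.

On the other hand, $\operatorname{Ric}\eta=-\lambda\eta$. The Ahlfors–Schwarz lemma for volume forms bounds $\eta^n$ by a multiple of the Poincaré volume form of $\Delta^*\times\Delta^{n-1}$. This gives $\varrho\ge c|z_1|^2\log^2|z_1|$, a contradiction. Hence $\Omega=X^\circ$.

**Step 3: conclusion.** The involution $\sigma$ permutes the fibres of $\phi$, so the condition $P'(x,\sigma x)\ne0$ depends only on $\phi(x)$. By Step 2, the connected component through $o$ of the fibre of $\phi$ lies in $\Omega$. This component is compact, and $\log(|x|^2/Q(x))$ is strictly plurisubharmonic on $\Omega$. So it is a point, and $\dim Y=n$.

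By Step 1, every $G$-orbit in $X$ now has dimension $n$. Thus $G$ is transitive on $X$, which is therefore a flag manifold, and $K$ is transitive too. Conjugating $\sigma$ by $K$ gives a symmetry at every point. So $X$ is Hermitian symmetric, and it is of compact type because $\lambda>0$. ∎

## 7. Proofs of the corollaries

*Proof of Corollary 2.* Write $D=\sum a_{IJ}z^I\bar z^J$. As observed in [LMZ], reality of $D(z,-\bar z)$ forces $a_{IJ}=0$ whenever $|I|+|J|$ is odd. So $z\mapsto-z$ is a local isometry of both $g$ and $g^*$. Substituting $-\bar z$ for $\bar z$ in the Einstein equation shows that $g^*$ is Einstein. Theorem 1 therefore applies to the compact manifold $X$ in (b).

With lifts normalized by $\langle x,o\rangle=1$, the same substitution turns $|x|^2$ into $Q(x)$. So near $0$ the Kähler form of $g$ is a constant multiple of $\eta$. For a Hermitian symmetric $X$, the pair $(\Omega,\eta)$ is the dual bounded symmetric domain in its Borel embedding. The local assertion follows by analyticity.

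Under (a), the completion is complete and locally symmetric, so it is covered by $\Omega$. A Kähler immersion into $\mathbb{CP}^\infty$ preserves the diastasis [Ca], and the diastasis of $\Omega$ vanishes only on the diagonal. Hence the composite $\Omega\to\mathbb{CP}^\infty$ is injective, and the covering is trivial. ∎

*Remark.* Passing to the completion is necessary. Consider the odd map
$$w(z)=\Big(z_1,\ z_2+\frac{z_1}{1-4z_1^2}\Big).$$
The potentials $-\log(1-|w|^2)$ and $\log(1+|w|^2)$ are dual and Einstein, and their maximal domains satisfy (a) and (b). But $U$ is biholomorphic to the ball minus the two discs $w_1=\pm\frac12$.

*Proof of Corollary 3.* (1) By Hulin, $X$ is Fano. By Bando and Mabuchi [BM], the Kähler–Einstein metrics with the given Einstein constant form one $\operatorname{Aut}^0(X)$-orbit. This orbit is a simply connected symmetric space of nonpositive curvature on which $\operatorname{Aut}(X)$ acts isometrically. The involution fixes a point of it, so a conjugate of the involution is an isometry of the given metric. Its differential at an isolated fixed point is $-\mathrm{id}$, and Theorem 1 applies.

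(2) The complete continuation of the germ [H1, Proposition 4.5] is compact by Myers' theorem, so Theorem 1 applies. For circle-invariant germs, the Einstein constant is positive by [Sa, Theorem 1.1], and $\theta=\pi$ gives the symmetry. ∎

## References

[ALZ] C. Arezzo, A. Loi, F. Zuddas, *On homothetic balanced metrics*, Ann. Global Anal. Geom. 41 (2012).

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[Bi] D. Birkes, *Orbits of linear algebraic groups*, Ann. of Math. 93 (1971).

[BM] S. Bando, T. Mabuchi, *Uniqueness of Einstein Kähler metrics modulo connected group actions*, Adv. Stud. Pure Math. 10 (1987).

[Bu] D. Burns, *Curvatures of Monge–Ampère foliations and parabolic manifolds*, Ann. of Math. 115 (1982).

[Ca] E. Calabi, *Isometric imbedding of complex manifolds*, Ann. of Math. 58 (1953).

[Ch] S. S. Chern, *Einstein hypersurfaces in a Kählerian manifold of constant holomorphic curvature*, J. Differential Geom. 1 (1967).

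[CL] M. Caibăr, A. Loi, *Compact projectively induced Kähler–Einstein surfaces*, arXiv:2609.22832.

[DR] T. Darvas, Y. A. Rubinstein, *Tian's properness conjectures and Finsler geometry of the space of Kähler metrics*, J. Amer. Math. Soc. 30 (2017); arXiv:1506.07129.

[DS] A. J. Di Scala, M. Sombra, *Kähler–Einstein toric submanifolds of the projective space*, arXiv:2512.03617.

[GZ] V. Guedj, A. Zeriahi, *The weighted Monge–Ampère energy of quasiplurisubharmonic functions*, J. Funct. Anal. 250 (2007).

[H1] D. Hulin, *Sous-variétés complexes d'Einstein de l'espace projectif*, Bull. Soc. Math. France 124 (1996).

[H2] D. Hulin, *Kähler–Einstein metrics and projective embeddings*, J. Geom. Anal. 10 (2000).

[Ha] J. Hano, *Einstein complete intersections in complex projective space*, Math. Ann. 216 (1975).

[Hu] Huang, preprint (2026), Theorem B, as reported in the introduction of [CL].

[LMZ] A. Loi, R. Mossa, F. Zuddas, *Kähler duality and projective embeddings*, arXiv:2409.13263.

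[LZ] A. Loi, M. Zedda, *Kähler Immersions of Kähler Manifolds into Complex Space Forms*, Springer, 2018.

[Ma] Y. Matsushima, *Sur la structure du groupe d'homéomorphismes analytiques d'une certaine variété kählérienne*, Nagoya Math. J. 11 (1957).

[MS] G. Manno, F. Salis, *$\mathbb T^n$-invariant Kähler–Einstein manifolds immersed in complex projective spaces*, arXiv:2407.12685.

[Sa] F. Salis, *A local symmetry forces positivity for projectively induced Kähler–Einstein metrics*, arXiv:2611.27345.

[Sm] B. Smyth, *Differential geometry of complex hypersurfaces*, Ann. of Math. 85 (1967).

[Ts] K. Tsukada, *Einstein Kähler submanifolds with codimension 2 in a complex space form*, Math. Ann. 274 (1986).
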